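\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\Xbar}{\overline X}
\newcommand{\Kbar}{\overline K}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
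\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gr}{Gr}

\title[The Hasse principle on general hyperk\"ahler varieties]{Frequent failures of the Hasse principle on general hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In infinitely many locally complete families of polarized hyperk\"ahler varieties, of unbounded dimension, we prove that a positive proportion of the members over any number field have geometric Picard rank one and violate the Hasse principle. The first family consists of the eightfolds of Lehn, Lehn, Sorger and van Straten. All the varieties are moduli spaces of stable objects on cubic fourfolds, and the obstruction is the transcendental Brauer class of order $3$ that measures the absence of a universal object. We read off its local invariants from the surfaces contained in the reduction of the cubic, and we build local points by iterated extensions of twisted objects.
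\end{abstract}

\maketitle

\section{Introduction}

Hyperk\"ahler varieties are the higher-dimensional analogues of K3 surfaces, and a very general polarized one has Picard rank one. A K3 surface of geometric Picard rank one can have points everywhere locally and no rational point. In this paper we ask whether this can happen in higher dimension, and if so how often. We show that it happens in arbitrarily large dimension, for a positive proportion of the members of a family that dominates a component of the moduli space.

\subsection*{Transcendental obstructions}
By a \defi{hyperk\"ahler variety} we mean a smooth projective variety in characteristic zero that is geometrically simply connected, and whose regular $2$-forms are spanned by a symplectic form. Let $M$ be such a variety over a number field $k$. For $\alpha\in\Br(M)$, reciprocity confines $M(k)$ to the set
\[
M(\A_k)^\alpha=\Big\{(P_\nu)\in M(\A_k):\sum_\nu\inv_\nu\alpha(P_\nu)=0\Big\}.
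\]
If $M(\A_k)$ is nonempty and this subset is empty, then $\alpha$ \defi{obstructs the Hasse principle}. When $\Pic\overline M\cong\Z$, every class that vanishes on $\overline M$ comes from $\Br(k)$. An obstructing class must then be \defi{transcendental}, that is, nonzero on $\overline M$.

On K3 surfaces of geometric Picard rank one, obstructions of order $2$ were found by Hassett and V\'arilly-Alvarado \cite{HVA}, and of order $3$ by Berg and V\'arilly-Alvarado \cite{BVA}. In higher dimension, the closest result is that of Addington, Antieau, Frei and Honigs \cite{AAFH}, who found a transcendental obstruction of order $2$ on a hyperk\"ahler fourfold. That fourfold is a moduli space of sheaves on a K3 surface, so its Picard rank is at least $2$. We know of no earlier counterexample of Picard rank one among hyperk\"ahler varieties of dimension greater than $2$.

As for frequency, a positive proportion of counterexamples is known for plane cubics \cite{Bha} and for certain norm equations \cite{BN}. In the other direction, Bright \cite{Bri} gives conditions on a family under which $100\%$ of its members have no Brauer--Manin obstruction. Our main result is as follows; points of projective space are ordered by height.

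\begin{theorem}\label{thm:main}
Let $m\geq1$ be an integer all of whose prime factors are congruent to $1$ modulo $3$. There exist a dense open subset $U\subset\PP^{55}_\Q$, a locally complete family $M\to U$ of polarized hyperk\"ahler varieties of dimension $6m+2$, and a class $\alpha\in\Br(M)[3]$, with the following property. For every number field $k$, the set of $x\in U(k)$ such that
\[
M_x(\A_k)\neq\emptyset,\qquad M_x(\A_k)^{\alpha}=\emptyset,\qquad\text{and}\qquad\Pic\overline{M}_x\cong\Z
\]
has positive lower density in $\PP^{55}(k)$.
\end{theorem}

The dimensions are $8,44,80,116,\dots$. A set of positive lower density is Zariski dense, so in each of these dimensions the counterexamples defined over $\Q$ are dense in a $20$-dimensional component of the moduli space of polarized hyperk\"ahler varieties. The proof gives neither the value of the density nor explicit equations for a counterexample.

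\subsection*{Moduli spaces attached to cubic fourfolds}
The space $\PP^{55}$ parametrizes cubic fourfolds $X\subset\PP^5$. The derived category of $X$ contains a subcategory $\Ku(X)$ that behaves like the derived category of a K3 surface. Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari \cite{BLMNPS} showed that moduli spaces of stable objects in $\Ku(X)$ form locally complete families of hyperk\"ahler varieties. Our families are among these. For $m=1$ the fibers are the eightfolds constructed from twisted cubics in \cite{LLSvS}, by a theorem of Li, Pertusi and Zhao \cite{LPZ}.

The class $\alpha$ is the obstruction to the existence of a universal object. For moduli of sheaves on K3 surfaces, classes of this kind are studied in \cite{MM} and put to arithmetic use in \cite{AAFH}.

\subsection*{Highlights}
The proof has four parts.

\begin{enumerate}[leftmargin=*]
\item If $X$ has no zero-cycle of degree one over a $p$-adic field, then $\alpha$ is nonzero at every point of $M_x$ over that field (Proposition~\ref{prop:nonzero}). The technique of forcing nonzero invariants with a locally insoluble cubic fourfold is due to Berg and V\'arilly-Alvarado \cite[\S6.3]{BVA}, who treat cubics of discriminant $18$ through a del Pezzo fibration. Our cubics are not special, and we argue in $K$-theory.

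\medskip

\item For a cubic with mild reduction, a nonzero invariant forces the reduction to contain three conjugate $2$-cycles of degree prime to $3$, whose sum is numerically a multiple of the square of the hyperplane class (Proposition~\ref{prop:reduction}). Hodge theory rules this out along every divisor of $\PP^{55}$. Hence $\alpha$ is unramified away from a subset of codimension $2$ in the base, which a sieve can avoid.

\medskip

\item We need points of $M_x$ at a place where $X$ itself has none. We obtain them from lines and twisted cubics by induction along the Farey tree. Over $\C$, an induction of this kind is used for Fano threefolds in \cite{LLPZ}. We run it among objects twisted by a constant Brauer class.

\medskip

\item The induction depends on knowing which classes a twisted object can have. We show that they lie in a sublattice of index $3$, by computing the Euler characteristic of a tensor square (Lemma~\ref{lem:lattice}).
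\end{enumerate}

\section{Stable objects on cubic fourfolds}\label{sec:stable}

In this section we recall the complex geometry that we need, and we descend the moduli spaces to $\Q$.

\subsection{The lattice $A_2$}
Let $X$ be a smooth complex cubic fourfold with hyperplane class $H$. Its \defi{Kuznetsov component} is
\[
\Ku(X)=\{E\in D^b(X):\Ext^*(\calO_X(i),E)=0\text{ for }i=0,1,2\}.
\]
The Serre functor of $\Ku(X)$ is the shift by $2$. By the \defi{class} of an object we mean its image in $K_0(X)$ modulo the kernel of the Chern character to rational cohomology. Let $h$, $l$ and $\pt$ be the classes of the structure sheaves of a hyperplane section, a line and a point. Then
\begin{equation}\label{eq:ring}
hl=\pt,\qquad h^4=3\,\pt,\qquad h^3+h^4=3l,
\end{equation}
and $1$, $h$, $h^2$, $l$ and $\pt$ all have Euler characteristic $1$.

We use two kinds of objects of $\Ku(X)$; see \cite{LPZ}. A line $\ell\subset X$ gives an object $P_\ell$, the nontrivial extension of the ideal sheaf of $\ell$ by $\calO_X(-1)[1]$. If $X$ contains no plane, a generalized twisted cubic $C\subset X$ gives an object $F'_C$. To define it, let $S$ be the section of $X$ by the span of $C$, and project the sheaf
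\[
F_C=\ker\big(\HH^0(S,I_{C/S}(2))\otimes\calO_X\to I_{C/S}(2)\big)
\]
to $\Ku(X)$. If $C$ is smooth then $F'_C=F_C$. The classes of $P_\ell$ and $F'_C$ are
\begin{equation}\label{eq:ut}
\bu=h-l\qquad\text{and}\qquad\bt=3-h^2-3l+\pt .
\end{equation}
In the notation of \cite{LPZ} these are $\lambda_1+\lambda_2$ and $2\lambda_1+\lambda_2$. They form a basis of a lattice $A_2$, on which the Mukai pairing $(\bw,\bw')=-\chi(\bw,\bw')$ is given by
\[
(\bu,\bu)=2,\qquad(\bu,\bt)=3,\qquad(\bt,\bt)=6.
\]
The cubic $X$ is \defi{nonspecial} if its Hodge classes of degree $4$ are spanned by $H^2$. In that case every object of $\Ku(X)$ has class in $A_2$ \cite{AT}.

Fix $m$ as in Theorem~\ref{thm:main}. The hypothesis on $m$ provides a primitive vector $\bv\in A_2$ of square $6m$. The cone spanned by $\bt$ and $\bu$ is a fundamental domain for the isometry group of $A_2$, so we may assume that it contains $\bv$. Since $r\bt+s\bu$ has square $2(3r^2+3rs+s^2)$, we can write
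\[
\bv=a\bt+3b\bu,\qquad a\geq1,\quad b\geq0,\quad\gcd(a,3b)=1.
\]
This vector is fixed from now on. By \eqref{eq:ring} and \eqref{eq:ut},
\begin{equation}\label{eq:v}
\bv=3a+3bh-ah^2-(a+b)(h^3+h^4)+a\,\pt .
\end{equation}

\subsection{Stability}
Let $\sigma$ be the Bridgeland stability condition on $\Ku(X)$ constructed in \cite{BLMS}, for one fixed rational value of the tilt parameter.

\begin{theorem}\label{thm:known}
Let $X$ be a smooth complex cubic fourfold containing no plane.
\begin{enumerate}[leftmargin=*]
\item The central charge of $\sigma$ restricts to an $\R$-linear isomorphism $A_2\otimes\R\to\C$.
\item The construction of $\sigma$ is algebraic and uses only $X$ and a line on $X$. The result does not depend on the line.
\item The objects $P_\ell$ and $F'_C$ are stable.
\item If $X$ is nonspecial, the stable objects of class $\bv$ are parametrized by a hyperk\"ahler variety of dimension $6m+2$, whose N\'eron--Severi group is $\bv^\perp\cap A_2\cong\Z$. As $X$ varies, these varieties form a locally complete polarized family with $20$ moduli.
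\item In a family of such cubics equipped with a family of lines, stability is an open condition. The semistable objects of class $\bv$ form a stack of finite type, with a good moduli space that is proper over the base.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite[Proposition~9.10]{BLMS}. For (2) and (3) see \cite[Proposition~2.6, Theorems~1.1 and~1.2]{LPZ}. For (4) see \cite[Theorem~29.2, Corollary~29.5]{BLMNPS}, and for (5) see \cite[Proposition~30.4, Theorem~21.24]{BLMNPS}.
\end{proof}

By (2), conjugation by an automorphism of $\C$ preserves semistability and phases. By (1) and the primitivity of $\bv$, a semistable object of class $\bv$ on a nonspecial cubic is stable.

\subsection{The family and its Brauer class}
Write $X_x$ for the cubic corresponding to a point $x$ of $\PP^{55}$. We call $X_x$ \defi{generic} if $x$ lies over the generic point of $\PP^{55}_\Q$. Generic complex cubics are all conjugate under $\operatorname{Aut}(\C)$, and they are nonspecial, because a very general cubic is nonspecial and Hodge classes on cubic fourfolds are algebraic \cite{Zuc}.

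\begin{prop}\label{prop:family}
There exist a dense open subset $U\subset\PP^{55}_\Q$, a smooth projective morphism $M\to U$, and a $\G_m$-gerbe $\mathcal M\to M$, such that for $x\in U(\C)$ the fiber $\mathcal M_x$ is the stack of stable objects of class $\bv$ in $\Ku(X_x)$. The class $\alpha\in\Br(M)$ of this gerbe satisfies $3\alpha=0$.
\end{prop}

\begin{proof}
Let $B\subset\PP^{55}_\Q$ parametrize smooth cubics containing no plane. The simple complexes without negative self-extensions on the fibers of the universal cubic form a $\G_m$-gerbe over an algebraic space $\Sigma$, locally of finite type over $B$ \cite[\S4]{Lie}. The relative variety of lines is smooth and surjective over $B$. Applying Theorem~\ref{thm:known}(5) over it, and using Theorem~\ref{thm:known}(2), we see that the stable objects of class $\bv$ form an open subspace of $\Sigma_\C$ of finite type. This subspace is invariant under $\operatorname{Aut}(\C)$, so it comes from an open subspace $M\subset\Sigma$.

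The cubics that carry a strictly semistable object of class $\bv$ form a constructible, $\operatorname{Aut}(\C)$-invariant subset of $B_\C$ containing no generic cubic. Over the complement $U$ of its closure, $M$ is proper. By Theorem~\ref{thm:known}(4) the generic fiber becomes smooth and projective over $\C$, so it is smooth and projective. Shrinking $U$, we may assume the same of $M\to U$.

A line bundle on $\mathcal M$ on which $\G_m$ acts with weight $e$ gives the relation $e\alpha=0$. Let $\mathcal E$ be the universal complex and $q$ the projection to $\mathcal M$. By \eqref{eq:v}, the fibers of $\mathcal E$ have rank $3a$ and determinant $\calO(3b)$. Hence $q_*\big((\det\mathcal E)(-3b)\big)$ is a line bundle of weight $3a$. The twists of $\bt$ and $\bu$ by $\calO(1)$ have Euler characteristics $9$ and $3$, so $\det Rq_*\mathcal E(1)$ has weight $9(a+b)$. The greatest common divisor of these weights is $3$.
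\end{proof}

\section{Twisted objects over nonclosed fields}\label{sec:twisted}

Throughout this section, $K$ is a field of characteristic zero with the cardinality of the continuum. Thus $\Kbar\cong\C$, and \S\ref{sec:stable} applies over $\Kbar$. Put $\Gamma=\Gal(\Kbar/K)$, and let $X=X_x$ with $x\in U(K)$. We write $gE$ for the conjugate of $E\in D^b(\Xbar)$ by $g\in\Gamma$.

\begin{defn}
Let $\beta\in\Br(K)$ be represented by a continuous normalized cocycle $c$. A \defi{$\beta$-twisted object} is an object $E\in D^b(\Xbar)$ with isomorphisms $\varphi_g\colon gE\to E$ such that
\[
\varphi_g\circ g\varphi_{g'}=c(g,g')\,\varphi_{gg'}\qquad(g,g'\in\Gamma).
\]
We require that on some open subgroup of $\Gamma$ the $\varphi_g$ come from a model of $E$ over a finite extension of $K$.
\end{defn}

Rescaling the $\varphi_g$ changes $c$ by a coboundary, so the choice of $c$ does not matter. Every object and morphism is defined over a finite extension of $K$, so the last requirement is preserved by all the constructions below. We use the following standard facts.

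\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} The cohomology sheaves of a $\beta$-twisted object are $\beta$-twisted. If $\beta=0$, they descend to $X$.
\item\label{T2} Twists add under tensor product. The dimension of a $\beta$-twisted vector space is divisible by the order of $\beta$, as one sees from its top exterior power. If $E$ and $E'$ are both $\beta$-twisted, then $\Gamma$ acts semilinearly on $\Ext^i(E,E')$, and this space is spanned by its invariants.
\item\label{T3} A point $P\in M_x(K)$ is the isomorphism class of a stable object $E$ of class $\bv$ such that $gE\cong E$ for all $g$. Since $E$ is simple, it is $\beta$-twisted for some $\beta$. With the appropriate sign convention, $\beta=\alpha(P)$.
\end{enumerate}

\subsection{Classes of twisted objects}
Let $\Lambda=\Z\bt\oplus\Z\cdot3\bu$. This is a sublattice of index $3$ in $A_2$, and it contains $\bv$.

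\begin{lemma}\label{lem:lattice}
Suppose that $\beta$ has order $3$. If a $\beta$-twisted object $E$ has class in $A_2$, then its class lies in $\Lambda$.
\end{lemma}

\begin{proof}
The cohomology groups of $E\otimes^{\mathbf L}E$ are $2\beta$-twisted, so $3$ divides $\chi(E\otimes^{\mathbf L}E)$ by \ref{T2}. From \eqref{eq:ring} and \eqref{eq:ut} we find
\[
\bu\otimes\bu=h^2-2\,\pt,\qquad\bu\otimes\bt=3h-h^3-3l-3\,\pt,\qquad\bt\otimes\bt=9-6h^2-18l+9\,\pt .
\]
These classes have Euler characteristics $-1$, $-3$ and $-6$. If $E$ has class $r\bt+s\bu$, then $\chi(E\otimes^{\mathbf L}E)=-6r^2-6rs-s^2$. Hence $3$ divides $s$.
\end{proof}

\subsection{Building semistable objects}

\begin{prop}\label{prop:farey}
Assume that $X$ is generic. Let $\beta\in\Br(K)$, and let $\Lambda'\subset A_2$ be a lattice containing the class of every $\beta$-twisted object of $\Ku(\Xbar)$. Suppose that $\Lambda'$ has a basis $\bw_1,\bw_2$ with $(\bw_1,\bw_2)>0$, consisting of classes of semistable $\beta$-twisted objects. Then for all coprime $r,s\geq0$ there is a semistable $\beta$-twisted object of class $r\bw_1+s\bw_2$.
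\end{prop}

\begin{proof}
It suffices to treat $r=s=1$. Indeed, the bases $\bw_1,\bw_1+\bw_2$ and $\bw_1+\bw_2,\bw_2$ then satisfy the hypotheses, and we can use induction on $r+s$.

Let $E_i$ be a semistable $\beta$-twisted object of class $\bw_i$ and phase $\phi_i$. By Theorem~\ref{thm:known}(1), after an even shift and a relabeling we have $\phi_1<\phi_2<\phi_1+1$. We work in the abelian category of objects with phases in $(\phi_2-1,\phi_2]$, which is preserved by $\Gamma$. Comparing phases gives $\Ext^i(E_2,E_1)=0$ for $i\leq0$ and, by Serre duality, for $i\geq3$. Since $\chi(E_2,E_1)<0$, we have $\Ext^1(E_2,E_1)\neq0$. By \ref{T2} there is a nonsplit extension
\[
0\to E_1\to E\to E_2\to0
\]
with $\Gamma$-invariant class. The isomorphisms $\varphi_g$ for $E_1$ and $E_2$ therefore extend to $E$. The extension is unique because $\Hom(E_2,E_1)=0$. Uniqueness gives the cocycle relation, so $E$ is $\beta$-twisted.

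Suppose that $E$ is not semistable, and let $F$ be the first step of its Harder--Narasimhan filtration. This subobject is canonical, so $F$ and $E/F$ are $\beta$-twisted. All the Harder--Narasimhan factors of $E$ have phase in $[\phi_1,\phi_2]$. Hence the classes of $F$ and $E/F$ are nonzero elements of $\Z_{\geq0}\bw_1+\Z_{\geq0}\bw_2$ with sum $\bw_1+\bw_2$. As $F$ has the larger phase, its class is $\bw_2$.

The map $F\to E_2$ is nonzero, since $\Hom(F,E_1)=0$. Its image is a semistable $\beta$-twisted object of phase $\phi_2$, so the class of the image is a positive integer multiple of $\bw_2$. The kernel and cokernel must then vanish. Thus $F\to E_2$ is an isomorphism and the extension splits, a contradiction.
\end{proof}

\section{Local invariants of the obstruction class}\label{sec:invariants}

We give one criterion for $\alpha$ to be nonzero at all local points, and one for it to vanish at all of them. We then apply the second criterion along the divisors of $\PP^{55}$.

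\subsection{Cubics without a zero-cycle of degree one}

\begin{lemma}\label{lem:torsion}
If $X$ is a smooth cubic fourfold over a finite extension $K$ of $\Q_p$, then $\CH^2(X)$ has no element of order $3$.
\end{lemma}

\begin{proof}
By work of Bloch and of Merkurjev and Suslin \cite[\S3]{CT}, there is an exact sequence
\[
0\to\HH^1(X,\mathcal K_2)\otimes\Q_3/\Z_3\to N^1\HH^3(X,\Q_3/\Z_3(2))\to\CH^2(X)\{3\}\to0,
\]
where $N^1$ denotes the subgroup of \'etale classes that vanish at the generic point. The field $K$ has cohomological dimension $2$. The variety $\Xbar$ has no odd cohomology, and its second cohomology is generated by $H$. The Hochschild--Serre spectral sequence therefore shows that cup product with $H$ is an isomorphism
\[
K^\times\otimes\Q_3/\Z_3\xrightarrow{\ \sim\ }\HH^3(X,\Q_3/\Z_3(2)).
\]
These classes come from $\HH^1(X,\mathcal K_2)\otimes\Q_3/\Z_3$, through the product $\Pic(X)\otimes K^\times\to\HH^1(X,\mathcal K_2)$. So the first map in the sequence is surjective.
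\end{proof}

\begin{prop}\label{prop:nonzero}
Let $K$ be a finite extension of $\Q_p$ and let $x\in U(K)$. If every closed point of $X=X_x$ has degree divisible by $3$, then $\alpha(P)\neq0$ for all $P\in M_x(K)$.
\end{prop}

\begin{proof}
Suppose that $\alpha(P)=0$. By \ref{T3} and \ref{T1}, the class $\bv$ comes from $K_0(X)$. So does $h$, and \eqref{eq:v} gives an element $y\in K_0(X)$ of class $a\,\pt$.

Let $F^\bullet$ be the filtration of $K_0(X)$ by codimension of support. The element $y$ has rank $0$ and trivial determinant, so $y\in F^2$. The cycle $c_2(y)$ is homologically trivial on $\Xbar$, so it is torsion by \cite[Theorem~1]{BS}. Its order $n$ is prime to $3$ by Lemma~\ref{lem:torsion}. Since $c_2\colon F^2/F^3\to\CH^2(X)$ is an isomorphism, we have $ny\in F^3$.

The group $F^3$ is generated by the structure sheaves of closed points and the pushforwards of the structure sheaves of smooth projective curves $D$ mapping to $X$. For such a curve, $-2\chi(\calO_D)$ is the degree of a canonical divisor. Hence $2\chi(ny)=2na$ is the degree of a zero-cycle on $X$. This number is prime to $3$, a contradiction.
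\end{proof}

\subsection{Reduction of twisted sheaves}
In this subsection $R$ is a complete discrete valuation ring with uniformizer $\pi$, whose fraction field $K$ is as in \S\ref{sec:twisted}. We assume that its residue field $\kappa$ is perfect and that $\Br(\kappa)=0$. A point $x\in U(K)$ extends to $\PP^{55}(R)$, which gives a flat model $\mathcal X$ of $X=X_x$. Let $X_0$ be its special fiber.

\begin{prop}\label{prop:reduction}
Suppose that $X_0$ has at worst isolated singularities, and that $\alpha(P)\neq0$ for some $P\in M_x(K)$. Then there exist a cyclic cubic extension $\kappa'/\kappa$ and a $2$-cycle $W$ of degree $-a$ on $X_{0,\kappa'}$. If $X_0$ is smooth and $\tau$ generates $\Gal(\kappa'/\kappa)$, then $W$ can be chosen so that
\begin{equation}\label{eq:trace}
W+\tau W+\tau^2W\equiv-aH^2
\end{equation}
modulo numerical equivalence.
\end{prop}

\begin{proof}
The class $\beta=\alpha(P)$ has order $3$. Since $\Br(\kappa)=0$, it is the class of a cyclic algebra $(L/K,\tau,\pi)$ with $L/K$ unramified of degree $3$. Let $R'$ be the valuation ring of $L$ and $\kappa'$ its residue field.

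Represent $\beta$ by the standard cocycle of this algebra. A $\beta$-twisted coherent sheaf is then a coherent sheaf $\mathcal F$ on $X_L$ with an automorphism $\Phi$, semilinear for a generator of $\Gal(L/K)$, such that $\Phi^3=\pi$. Choose a coherent $R'$-lattice $\mathcal G_0\subset\mathcal F$ on $\mathcal X_{R'}$, and put
\[
\mathcal G=\mathcal G_0+\Phi\mathcal G_0+\Phi^2\mathcal G_0 .
\]
This lattice is flat over $R'$ and stable under $\Phi$. The successive quotients of the chain
\[
\mathcal G\supset\Phi\mathcal G\supset\Phi^2\mathcal G\supset\pi\mathcal G
\]
are the three conjugates of the coherent sheaf $\mathcal G/\Phi\mathcal G$ on $X_{0,\kappa'}$.

Apply this to the cohomology sheaves of the object corresponding to $P$, and take the alternating sum. We obtain an element of the Grothendieck group $G_0(\mathcal X_{R'})$ of coherent sheaves with class $\bv$ on the generic fiber, whose restriction to the special fiber has the form $w+\tau w+\tau^2w$. By flatness, the Hilbert polynomial of $w$ is one third of that of $\bv$. Put $w'=w-a-bh$. Since $h^2$ is the class of a cubic surface, \eqref{eq:v} gives
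\[
\chi(w'(i))=-a\,\frac{i^2}{2}+O(i).
\]
The hypersurface $X_{0,\kappa'}$ is integral and regular in codimension $3$. By Grothendieck's theorems it is locally factorial with Picard group $\Z H$ \cite[XI.3.14, XII.3.7]{SGA2}. Hence a class whose Hilbert polynomial has degree at most $2$ is a combination of sheaves of dimension at most $2$. Write $w'$ in this way, and let $W$ be the associated $2$-cycle. It has degree $-a$.

If $X_0$ is smooth, then Chern characters in \'etale cohomology are compatible with specialization. Thus the class of $W+\tau W+\tau^2W$ is $\operatorname{ch}_2(\bv-3a-3bh)=-aH^2$.
\end{proof}

\begin{cor}\label{cor:zero}
We have $\alpha(P)=0$ for all $P\in M_x(K)$ in each of the following cases.
\begin{enumerate}[leftmargin=*]
\item The cubic $X_0$ is smooth and contains a plane defined over $\kappa$.
\item The cubic $X_0$ is smooth, and the group of $2$-cycles on $\Xbar_0$ modulo numerical equivalence has rank at most $2$.
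\item The cubic $X_0$ has isolated singularities, and every surface in $\Xbar_0$ has degree divisible by $3$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose not, and take $W$ as in Proposition~\ref{prop:reduction}. Recall that $a$ is prime to $3$. In case (3) the degree of $W$ gives a contradiction at once. In case (1), intersecting \eqref{eq:trace} with the plane $\Pi$ gives $3(W\cdot\Pi)=-a$, which is impossible.

In case (2), consider the rational numerical class $W_0=W+\frac a3H^2$. It is orthogonal to $H^2$ and killed by $1+\tau+\tau^2$. If $W_0\neq0$, then $H^2$, $W_0$ and $\tau W_0$ are linearly independent, contrary to the hypothesis. If $W_0=0$, then $W^2=a^2/3$ is not an integer.
\end{proof}

\subsection{No ramification over divisors}
Choose a smooth projective compactification $\widetilde M$ of $M$ over $\Q$ on which $M\to U$ extends to a morphism $f\colon\widetilde M\to\PP^{55}$. Since $M\to U$ is proper, $f^{-1}(U)=M$.

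\begin{prop}\label{prop:unramified}
There is a closed subset $Y\subset\PP^{55}_\Q$ of codimension at least $2$ such that $\alpha$ extends to $f^{-1}(\PP^{55}\smallsetminus Y)$.
\end{prop}

\begin{proof}
Among the images of the prime divisors $\Delta\subset\widetilde M\smallsetminus M$, let $Y$ be the union of those of codimension at least $2$. By purity, it suffices to show that the residue $\psi\in\HH^1(\Q(\Delta),\Z/3\Z)$ of $\alpha$ vanishes whenever $D=f(\Delta)$ is a divisor.

Suppose that $\psi\neq0$. The absolute Galois group of $\Q(\Delta)$ has a closed subgroup isomorphic to $\Z_3$ on which $\psi$ is nontrivial. Its fixed field $\kappa$ has trivial Brauer group. Embed the completed local ring $\Q(\Delta)[[\pi]]$ of $\widetilde M$ along $\Delta$ into $R=\kappa[[\pi]]$. The generic point of $M$ gives a point $P\in M(K)$, where $K=\kappa((\pi))$, and $\alpha(P)$ has nonzero residue. The corresponding special fiber $\Xbar_0$ is a geometric generic member of $D$.

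The conditions in Corollary~\ref{cor:zero}(2) and (3) are unchanged by extensions of algebraically closed fields. To reach a contradiction, it is therefore enough to check one of them for a very general complex point of $D$.

Assume first that $D$ is not the discriminant. The period map on the space of smooth cubics is a submersion \cite[\S2]{Has}. So the cubics with two independent primitive Hodge classes lie in a countable union of analytic subsets of codimension $2$. A very general point of $D$ avoids these, and condition (2) holds.

Now let $D$ be the discriminant. A very general member has one node. Its blowup at the node is the blowup of $\PP^4$ along a very general complete intersection surface of type $(2,3)$ \cite[\S4.2]{Has}. The Picard group of this surface is generated by the hyperplane class. Let $A$ be the pullback of the hyperplane class of $\PP^4$ and $E$ the exceptional divisor, so that $H=3A-E$. By the blowup formula, the group of $2$-cycles is generated by $A^2$ and $AE$. From $A^3E=0$, $A^2E^2=-6$ and $AE^3=-30$ we get $H^2A^2=3$ and $H^2AE=6$. Hence condition (3) holds.
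\end{proof}

\section{A positive proportion of counterexamples}\label{sec:counterexamples}

\subsection{Local points}
Let $K$ be a local field of characteristic zero. Since $M\to U$ is proper, the set of $x\in U(K)$ with $M_x(K)\neq\emptyset$ is closed. This lets us reduce to generic cubics, to which Proposition~\ref{prop:farey} applies.

\begin{prop}\label{prop:line}
If $x\in U(K)$ and $X=X_x$ contains a line $\ell$ defined over $K$, then $M_x(K)\neq\emptyset$.
\end{prop}

\begin{proof}
The variety of pairs $(X,\ell)$ is a projective bundle over $\Gr(2,6)$ and dominates $\PP^{55}$. By the Baire category theorem, the $K$-points with $X$ generic are dense in it. So we may assume that $X$ is generic.

Choose a point $z\in\ell(K)$, and choose over $K$ a plane $\Pi$ and a $3$-space $\Pi'$ with $z\in\Pi\subset\Pi'\subset T_zX$. The plane cubic $\Pi\cap X$ is singular at $z$. Its union $C$ with the first infinitesimal neighborhood of $z$ in $\Pi'$ is a generalized twisted cubic \cite{PS}, and $C\subset X$. The stable objects $F'_C$ and $P_\ell$ are defined over $K$. Apply Proposition~\ref{prop:farey} with $\beta=0$, with $\Lambda'=A_2$, and with the basis $\bt,\bu$. It gives a semistable, hence stable, object of class $\bv$ that is isomorphic to its conjugates. By \ref{T3} this is a point of $M_x(K)$.
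\end{proof}

We next find points of $M_x$ for cubics that have none. As in \cite[\S7]{BVA}, we make the cubic insoluble by weighting anisotropic forms in disjoint variables with different powers of a uniformizer.

\begin{prop}\label{prop:badplace}
Let $K$ be a finite extension of $\Q_p$ whose residue field has order $1$ modulo $3$. There is a nonempty compact open subset $\Omega\subset\PP^{55}(K)$ such that, for every $x\in\Omega\cap U(K)$, the set $M_x(K)$ is nonempty and $\alpha$ is nonzero at all of its points.
\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer and $\varepsilon$ a unit that is not a cube. Put $g(y,z)=y^3-\varepsilon z^3$, and let $X_*$ be the cubic
\begin{equation}\label{eq:diagonal}
g(x_0,x_1)+\pi g(x_2,x_3)+\pi^2g(x_4,x_5)=0 .
\end{equation}
We take for $\Omega$ the set of cubics congruent to $X_*$ modulo $\pi^r$, where $r\geq3$ is sufficiently large.

Let $K'/K$ have degree prime to $3$ and ramification index $e$. Then $\varepsilon$ is not a cube in the residue field of $K'$. At a primitive integral vector over $K'$, the nonzero terms among the three in \eqref{eq:diagonal} have valuations congruent to $0$, $e$ and $2e$ modulo $3$, respectively. These valuations are distinct, and the least is at most $2e$. Hence no cubic in $\Omega$ has a $K'$-point. The assertion about $\alpha$ now follows from Proposition~\ref{prop:nonzero}.

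Consider the surface $S_*=X_*\cap\{x_4=x_5=0\}$. Its $27$ lines are defined over $K(\varepsilon^{1/3},\pi^{1/3})$, so Galois acts on its geometric Picard group through a $3$-group. The surface contains the three conjugate disjoint lines
\[
x_0+\theta x_2=x_1+\theta x_3=0,\qquad\theta^3=\pi,
\]
which are defined over the cyclic cubic extension $L=K(\pi^{1/3})$. Contracting them gives a sextic del Pezzo surface. Geometrically it has two contractions to $\PP^2$, and a $3$-group cannot exchange them. Pulling back a line, we obtain a Galois-invariant class $C$ of twisted cubics on $\overline S_*$. The Galois action on the lines of a cubic surface is locally constant in the $p$-adic topology. So if $r$ is large, then for every $X$ in $\Omega$ the surface $S=X\cap\{x_4=x_5=0\}$ is smooth, contains a line $\ell$ defined over $L$, and has an invariant class $C$ of twisted cubics.

Generic cubics are dense in $\Omega$, so we may assume that $X$ is generic. The line bundle $\mathcal L=\calO_{\overline S}(2H-C)$ is isomorphic to its conjugates, so it is $\beta$-twisted for some $\beta\in\Br(K)$. Since $h^0(\mathcal L)=3$, we have $3\beta=0$. If $\beta$ were zero, then $\mathcal L$ would descend to $S$, and $c_1(\mathcal L)^2$ would be a zero-cycle of degree $1$ on $X$. So $\beta$ has order $3$. The sheaf
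\[
F_C=\ker\big(\HH^0(\overline S,\mathcal L)\otimes\calO_{\Xbar}\to\mathcal L\big)
\]
is a stable $\beta$-twisted object of class $\bt$.

By local class field theory $L$ splits $\beta$, so $\beta$ is the class of a cyclic algebra $(L/K,\tau,d)$. Consider
\[
P_\ell\oplus\tau P_\ell\oplus\tau^2P_\ell .
\]
Permuting the summands cyclically, and multiplying one of the three maps by $d$, makes this a $\beta$-twisted object. It is semistable of class $3\bu$. By Lemma~\ref{lem:lattice}, we can apply Proposition~\ref{prop:farey} with $\Lambda'=\Lambda$ and the basis $\bt,3\bu$. We obtain a semistable $\beta$-twisted object of class $\bv=a\bt+b(3\bu)$. It is stable because $\bv$ is primitive in $A_2$, and so it gives a point of $M_x(K)$.
\end{proof}

\subsection{The remaining finite places}
Fix a number field $k$. At any given finite place, a congruence condition provides local points and makes $\alpha$ vanish on all of them.

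\begin{lemma}\label{lem:small}
For each finite place $\nu$ of $k$ there is a nonempty compact open subset $\Omega_\nu\subset\PP^{55}(k_\nu)$ such that, for every $x\in\Omega_\nu\cap U(k_\nu)$, the set $M_x(k_\nu)$ is nonempty and $\alpha$ vanishes on it.
\end{lemma}

\begin{proof}
Over the residue field there is a smooth cubic $X_0$ containing a rational plane. In characteristic $2$ take the Fermat cubic. In odd characteristic take
\[
x_0^3+x_0x_1^2+x_1x_2^2+x_2x_3^2+x_3x_4^2+x_4x_5^2=0,
\]
which contains the plane $x_0=x_2=x_4=0$. Let $\Omega_\nu$ consist of the cubics that reduce to $X_0$. The scheme of lines of a smooth family of cubic fourfolds is smooth over the base \cite{AK}. So a rational line in the plane lifts to each cubic in $\Omega_\nu$. Now apply Proposition~\ref{prop:line} and Corollary~\ref{cor:zero}(1).
\end{proof}

At all but finitely many places, a much weaker condition is enough.

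\begin{lemma}\label{lem:large}
There exist a closed subset $Y\subset\PP^{55}_\Q$ of codimension at least $2$, with closure $\mathcal Y\subset\PP^{55}_\Z$, and an integer $N\geq1$ with the following property. Let $\nu\nmid N$ be a finite place of $k$, and let $x\in U(k_\nu)$ have reduction outside $\mathcal Y$. Then $M_x(k_\nu)$ is nonempty and $\alpha$ vanishes on it.
\end{lemma}

\begin{proof}
Take $Y$ as in Proposition~\ref{prop:unramified}, and add to it the closed set of cubics with no smooth hyperplane section. That set contains no smooth or one-nodal cubic, so $Y$ still has codimension at least $2$. Put $\mathcal B=\PP^{55}_{\Z[1/N]}\smallsetminus\mathcal Y$. The hypothesis says that $x$ extends to a point of $\mathcal B(\calO_\nu)$.

For suitable $N$, the variety $f^{-1}(\PP^{55}\smallsetminus Y)$ extends to a proper $\mathcal B$-scheme, and $\alpha$ extends to a Brauer class on this scheme. By properness, any $P\in M_x(k_\nu)$ extends to an $\calO_\nu$-point of it. Hence $\alpha(P)\in\Br(\calO_\nu)=0$.

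By Proposition~\ref{prop:line}, it remains to find a line on $X_x$. Let $V\to\mathcal B$ parametrize triples $(X,\Pi,\ell)$, where $\Pi$ is a $3$-space meeting $X$ in a smooth surface and $\ell$ is a line on that surface. The scheme $V$ is finite \'etale of degree $27$ over an open subset of $\mathcal B\times\Gr(4,6)$. In particular it is smooth over $\mathcal B$.

We claim that the geometric fibers of $V\to\mathcal B$ in characteristic zero are connected. Choose a smooth hyperplane section $T$ of $X$, and restrict the cover of degree $27$ to the $3$-spaces in the span of $T$. The result is a dense open subset of a $\PP^2$-bundle over the Fano surface of $T$, and this surface is irreducible \cite{AK}. The claim follows. After enlarging $N$, all fibers of $V\to\mathcal B$ are geometrically integral. After enlarging $N$ again, the Lang--Weil estimates show that every fiber over a finite field has a rational point. Hensel's lemma then gives a line on $X_x$.
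\end{proof}

\subsection{Picard rank one}

\begin{lemma}\label{lem:picard}
We have $\Pic\overline M_x\cong\Z$ for all $x\in U(k)$ outside a set of density zero.
\end{lemma}

\begin{proof}
Consider the representation of $\pi_1(U_k)$ on the primitive part of $\HH^4(\Xbar,\Q_2(2))$. The geometric monodromy group has finite index in the orthogonal group of the primitive lattice \cite{Bea}, so no nonzero vector has a finite orbit. By Hilbert's irreducibility theorem for $2$-adic representations \cite[\S10.6]{Ser}, for $x$ outside a thin set the absolute Galois group of $k$ has the same image as $\pi_1(U_k)$. For such $x$, the cubic $\Xbar_x$ has no nonzero primitive algebraic class. It is nonspecial by \cite{Zuc}, and Theorem~\ref{thm:known}(4) gives $\Pic\overline M_x\cong\Z$. Thin sets have density zero \cite[\S13.1]{Ser}.
\end{proof}

\subsection{The sieve}
We use Ekedahl's sieve \cite{Eke} in the following form; see \cite[\S3]{BBL}. Let $\mathcal Y\subset\PP^n_\Z$ be the closure of a closed subset of $\PP^n_\Q$ of codimension at least $2$. Let $\mathcal S$ be a finite set of finite places of $k$, including all those of sufficiently small norm. For $\nu\in\mathcal S$, let $\Omega_\nu\subset\PP^n(k_\nu)$ be nonempty, compact and open. Then the set of $x\in\PP^n(k)$ that lie in $\Omega_\nu$ for all $\nu\in\mathcal S$, and reduce to a point outside $\mathcal Y$ at every other finite place, has positive density.

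\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M\to U$ and $\alpha$ from Proposition~\ref{prop:family}. By Theorem~\ref{thm:known}(4), this is a locally complete family of polarized hyperk\"ahler varieties of dimension $6m+2$. Take $\mathcal Y$ and $N$ from Lemma~\ref{lem:large}.

Choose a finite place $\nu_0$ of $k$ whose residue field has order $1$ modulo $3$. Let $\mathcal S$ consist of $\nu_0$, the places dividing $N$, and the places of small norm. Let $\Omega_{\nu_0}$ be the set given by Proposition~\ref{prop:badplace}. For the other $\nu\in\mathcal S$, let $\Omega_\nu$ be the set given by Lemma~\ref{lem:small}. The sieve gives a set of positive density in $\PP^{55}(k)$. By Lemma~\ref{lem:picard}, after removing a set of density zero we may assume that each of its points $x$ lies in $U(k)$ and satisfies $\Pic\overline M_x\cong\Z$.

Fix such a point $x$. At an archimedean place the cubic $X_x$ contains a line, because a smooth cubic surface has an odd number of lines. So $M_x$ has a point there by Proposition~\ref{prop:line}. The invariants of $\alpha$ vanish there because $3\alpha=0$. At the finite places we apply Proposition~\ref{prop:badplace} and Lemmas~\ref{lem:small} and~\ref{lem:large}. Altogether $M_x(\A_k)\neq\emptyset$, and every adelic point $(P_\nu)$ satisfies
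\[
\inv_\nu\alpha(P_\nu)=0\quad\text{for }\nu\neq\nu_0,\qquad\inv_{\nu_0}\alpha(P_{\nu_0})=\pm\tfrac13 .
\]
Hence $M_x(\A_k)^\alpha=\emptyset$.
\end{proof}

\begin{remark}
For $m=1$, the twisted cubic constructed in the proof of Proposition~\ref{prop:line} shows that a rational point of $X_x$ gives a rational point of $M_x$. A positive proportion of cubic fourfolds over $\Q$ have a rational point \cite{BLS}. So among the eightfolds over $\Q$, those with a rational point and those violating the Hasse principle both occur in positive proportion.
\end{remark}

\end{document}
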